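\documentclass[11pt]{amsart}
\title[Short proofs of lower bounds for the Kirby-Thompson invariant]
{Short proofs of some lower bounds for the Kirby-Thompson invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\begin{abstract}
Asano, Naoe and Ogawa established three lower bounds for the Kirby-Thompson invariant of a closed $4$-manifold.
We give short proofs of all three.
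Their analysis of destabilizations and wave-moves is replaced by a rank count in a cyclic cover of the trisection surface.
Their recursive estimate of intersection matrices is replaced by a single matrix with entries $0$ and $\pm1$,
which also sharpens their homological bound.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Gay and Kirby \cite{GK} proved that every closed connected oriented smooth $4$-manifold $X$ has a trisection,
so that $X$ is encoded by three cut systems on a closed surface.
Any two of the three can be brought into a standard position by changing one curve at a time.
The Kirby-Thompson invariant $L_X$, defined in \cite{KT},
is the least number of changes needed to travel between the standard positions of the three pairs.

The manifolds with $L_X=0$ are the connected sums of copies of $S^4$, $S^1\times S^3$, $S^2\times S^2$, $\C P^2$ and $\overline{\C P^2}$ \cite{KT},
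and the values $1$ and $2$ are never taken \cite{KT,O}.
No algorithm computes $L_X$ in general \cite{DKLR}.
In \cite{ANO}, Asano, Naoe and Ogawa obtained three lower bounds,
and the purpose of this paper is to prove them more simply.

A manifold is \emph{geometrically simply connected} if some handle decomposition of it has no $1$-handles.
The first two bounds of \cite{ANO} read as follows.

\begin{maintheorem}
\label{thm:1}
If a closed connected oriented smooth $4$-manifold $X$ has no connected summand $S^1\times S^3$
and is not geometrically simply connected, then $L_X\geq4$.
\end{maintheorem}

\begin{maintheorem}
\label{thm:2}
If a closed connected oriented smooth $4$-manifold $X$ has no connected summand $S^1\times S^3$
and $\pi_1(X)$ is neither trivial nor infinite cyclic, then $L_X\geq6$.
\end{maintheorem}

The third bound of \cite{ANO} is $L_X\geq C\sqrt{\log|H_1(X)|}$ for $2\leq|H_1(X)|<\infty$, with a universal constant $C>0$.
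We obtain it in a stronger form.
Here $\Tor$ denotes the torsion subgroup, and $0^0=1$.

\begin{maintheorem}
\label{thm:3}
Every closed connected oriented smooth $4$-manifold $X$ satisfies
\[
|\Tor H_1(X)|\leq n^{n/2},\qquad\text{where } n=\lfloor L_X/3\rfloor .
\]
In particular, $L_X\geq 3\sqrt{2\log|\Tor H_1(X)|}$.
\end{maintheorem}

The longest argument in \cite{ANO} is the proof of Theorem~\ref{thm:1}.
It reduces to the case where exactly one curve changes in each of the three cut systems.
It then matches the changing curves with each other, classifies the patterns formed by the others,
destabilizes the diagram, and removes intersection points by two inductions on wave-moves.
We keep the reduction and need none of the later steps.
Instead we look at the union $G$ of the curves that do not change.
A rank count shows that each component of $G$ consists of at most $12$ curves.
The same count applies in cyclic covers of the surface, and this forces every loop in $G$ to be trivial in $\pi_1(X)\cong\Z$.
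A level curve of a circle-valued function that is constant on $G$ then splits off $S^1\times S^3$.

For Theorem~\ref{thm:3}, the proof in \cite{ANO} follows the growth of intersection matrices along a path of cut systems by means of generalized Fibonacci numbers.
We keep every curve on the path as a generator, so that there is no growth to estimate.

Several ingredients come from \cite{ANO}, although no result of that paper is assumed in the proofs of the three theorems.
They are the homological relation in Lemma~\ref{lem:edge},
the cancellation of handles and the isotopy in a solid torus in Section~\ref{sec:short},
and the use of Hadamard's inequality.
Chains of curves like those in Section~\ref{sec:thm1} are studied, by other means, in \cite{KT,O,ANO}.
The description of $H_1(X)$ in Section~\ref{sec:thm3} is in the spirit of \cite{FKSZ}.

Section~\ref{sec:prelim} collects definitions and standard facts.
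Section~\ref{sec:short} treats a handlebody in which at most one curve changes.
Theorems~\ref{thm:1}, \ref{thm:2} and \ref{thm:3} are proved in Sections~\ref{sec:thm1}, \ref{sec:thm2} and \ref{sec:thm3}.

\section{Preliminaries}
\label{sec:prelim}

From now on $X$ is a closed connected oriented smooth $4$-manifold, and homology has integer coefficients.
We write $\langle\,\cdot\,,\cdot\,\rangle$ for the algebraic intersection number on an oriented surface.
Two simple closed curves are \emph{parallel} if they are isotopic, and \emph{dual} if they meet transversely in a single point.

Finitely many essential simple closed curves on a closed surface can be isotoped so that every two of them meet minimally and there are no triple points:
take geodesics, push coinciding ones apart, and perturb (see \cite[Section~1.2]{FM}).
We always place the curves of our cut systems in this way.

\subsection{A trisection of a $4$-manifold}

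A \emph{trisection} of genus $g$ is a decomposition $X=X_1\cup X_2\cup X_3$ with $X_i\cong\natural^{k_i}(S^1\times B^3)$,
whose pairwise intersections are $3$-dimensional handlebodies $H_\alpha,H_\beta,H_\gamma$ of genus $g$
with common boundary $\Sigma=X_1\cap X_2\cap X_3$.
A \emph{cut system} is a family of $g$ disjoint simple closed curves that cut $\Sigma$ into a connected planar surface.
It is a cut system \emph{of} $H_\alpha$ if its curves bound disks in $H_\alpha$.

We detect summands by the following standard fact.

\begin{lemma}
\label{lem:reduce}
If a non-separating simple closed curve $w\subset\Sigma$ bounds a disk in each of $H_\alpha$, $H_\beta$ and $H_\gamma$,
then $S^1\times S^3$ is a connected summand of $X$.
\end{lemma}

\begin{proof}
Taken in pairs, the three disks form a $2$-sphere in each $\partial X_i$.
These spheres bound properly embedded $3$-balls in the $X_i$,
whose union is a $3$-sphere $S$ meeting $\Sigma$ transversely in $w$ \cite[Proposition~3.5 and its proof]{MSZ}.
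A curve on $\Sigma$ dual to $w$ crosses $S$ once.
So $S$ is non-separating, and it splits off $S^1\times S^3$.
\end{proof}

\subsection{Handle decomposition obtained from a trisection}
\label{subsec:handles}

Let $\beta$ and $\gamma$ be any cut systems of $H_\beta$ and $H_\gamma$.
A regular neighborhood of $H_\alpha$ in $X$ is $W=H_\alpha\times[-1,1]$.
To enlarge it to a regular neighborhood of $H_\alpha\cup H_\beta\cup H_\gamma$, we attach $2$-handles along
\[
\beta\times\{-\tfrac12\}\quad\text{and}\quad\gamma\times\{\tfrac12\}\quad\text{in }\ \Sigma\times[-1,1]\subset\partial W,
\]
and then two $3$-handles.
The rest of $X$ consists of $3$- and $4$-handles.
In particular, $\pi_1(X)$ is the quotient of $\pi_1(H_\alpha)$ by the curves of $\beta$ and $\gamma$,
and $\pi_1(\Sigma)\to\pi_1(X)$ is onto.

Every cut system of $H_\alpha$ presents $W$ as a $0$-handle with $g$ $1$-handles.
A curve of the system bounding a disk $D\subset H_\alpha$ gives the belt sphere $\partial(D\times[-1,1])$.
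Thus the attaching circles meet the belt spheres exactly as the corresponding curves meet on $\Sigma$,
and we name both by their curves.

\begin{lemma}
\label{lem:cancel}
Suppose that the $g$ belt spheres and $g$ of the attaching circles can be listed as $(S_1,K_1),\ldots,(S_g,K_g)$
so that $K_i$ meets $S_i$ transversely once and misses $S_j$ for all $j>i$.
Then $X$ is geometrically simply connected.
\end{lemma}

\begin{proof}
The corresponding handles can be attached to the $0$-handle in the order $S_1,K_1,S_2,K_2,\ldots$,
and each successive pair cancels.
\end{proof}

\subsection{The Kirby-Thompson invariant of a $4$-manifold}

Two cut systems are joined by a \emph{type-$0$ edge} if they have the form
$(\alpha_1,\ldots,\alpha_{g-1},a)$ and $(\alpha_1,\ldots,\alpha_{g-1},a')$ with $a$ and $a'$ disjoint and not parallel.
They are then cut systems of the same handlebody.
A pair of cut systems $(\alpha,\beta)$ is \emph{good} if, for a suitable numbering,
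$\alpha_i$ is parallel or dual to $\beta_i$ for every $i$, and $\alpha_i\cap\beta_j=\emptyset$ for $i\neq j$.

\begin{definition}[\cite{KT}]
Consider a trisection of $X$ together with cut systems
\[
\alpha_\beta,\alpha_\gamma\ \text{ of }H_\alpha,\qquad
\beta_\gamma,\beta_\alpha\ \text{ of }H_\beta,\qquad
\gamma_\alpha,\gamma_\beta\ \text{ of }H_\gamma
\]
such that $(\alpha_\beta,\beta_\alpha)$, $(\beta_\gamma,\gamma_\beta)$ and $(\gamma_\alpha,\alpha_\gamma)$ are good.
Join the two cut systems of each handlebody by a path of type-$0$ edges,
and let $l_\alpha,l_\beta,l_\gamma$ be the lengths of these paths.
The \emph{Kirby-Thompson invariant} $L_X$ is the minimum of $l_\alpha+l_\beta+l_\gamma$ over all these choices.
\end{definition}

In \cite{KT,ANO} the three paths are closed up to a loop by edges of a second type, which do not contribute to $L_X$.
For the rest of the paper we fix a choice with $l_\alpha+l_\beta+l_\gamma=L_X$.
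The three handlebodies play symmetric roles, so whatever we prove for one holds for the others.

The next relation is \cite[Lemma~2.8]{ANO}, and we include its proof.

\begin{lemma}
\label{lem:edge}
Let $(\alpha_1,\ldots,\alpha_{g-1},a)$ and $(\alpha_1,\ldots,\alpha_{g-1},a')$ be cut systems with $a\cap a'=\emptyset$, and orient the first.
For one orientation of $a'$, we have in $H_1(\Sigma)$
\begin{equation}
\label{eq:edge}
[a']=[a]+\sum_{i<g}\varepsilon_i[\alpha_i],\qquad \varepsilon_i\in\{0,\pm1\}.
\end{equation}
\end{lemma}

\begin{proof}
Cut $\Sigma$ along the first system.
The curve $a'$ separates the resulting planar surface, so it is homologous to a sum of boundary circles.
The two circles coming from one curve have opposite classes, so all coefficients are $0$ or $\pm1$.
The coefficient of $[a]$ is non-zero because the second system is linearly independent in $H_1(\Sigma)$.
\end{proof}

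\section{Case $l_\alpha\leq1$}
\label{sec:short}

In this section we assume that $l_\alpha\leq1$ and that
\begin{itemize}
\item[(A)] $X$ is not geometrically simply connected and has no connected summand $S^1\times S^3$.
\end{itemize}
Then $g\geq1$, and we can write
\[
\alpha_\beta=(\alpha_1,\ldots,\alpha_{g-1},a),\qquad
\alpha_\gamma=(\alpha_1,\ldots,\alpha_{g-1},a'),\qquad a\cap a'=\emptyset,
\]
where $a'$ is a parallel copy of $a$ if $l_\alpha=0$.
Number $\beta_\alpha=(\beta_1,\ldots,\beta_g)$ and $\gamma_\alpha=(\gamma_1,\ldots,\gamma_g)$
to match $\alpha_\beta$ and $\alpha_\gamma$, respectively, as in the definition of a good pair.
We use $\beta_\alpha$ and $\gamma_\alpha$ as the attaching circles in Subsection~\ref{subsec:handles}.

Choose disjoint disks $D_1,\ldots,D_{g-1},D,D'$ in $H_\alpha$ bounded by $\alpha_1,\ldots,\alpha_{g-1},a,a'$.
Let $V_\alpha$ be the solid torus obtained by cutting $H_\alpha$ along $D_1,\ldots,D_{g-1}$.
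The following proposition combines the arguments of \cite[Section~3, Lemma~4.4 and Theorem~5.1]{ANO}.

\begin{proposition}
\label{prop:short}
Under these assumptions:
\begin{enumerate}
\item for each $i<g$, the curve $\alpha_i$ is dual to $\beta_i$ or to $\gamma_i$;
\item $a$ is parallel to $\beta_g$, $a'$ is parallel to $\gamma_g$, and $l_\alpha=1$;
\item the inclusion induces an isomorphism $\Z\cong\pi_1(V_\alpha)\to\pi_1(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Otherwise $\alpha_i$ is parallel to both curves, and Lemma~\ref{lem:reduce} contradicts (A).

For each $i<g$, choose $\delta_i\in\{\beta_i,\gamma_i\}$ dual to $\alpha_i$.
It misses $\alpha_j$ for all $j<g$ with $j\neq i$.

(2) If $a$ were dual to $\beta_g$, then Lemma~\ref{lem:cancel} would apply to the list
\[
(a,\beta_g),\ (\alpha_1,\delta_1),\ \ldots,\ (\alpha_{g-1},\delta_{g-1}),
\]
contrary to (A).
The same holds with $(a',\gamma_g)$ in place of $(a,\beta_g)$.
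Finally, if $l_\alpha=0$, then $a$ is parallel to both $\beta_g$ and $\gamma_g$, which Lemma~\ref{lem:reduce} excludes.

(3) We have $\pi_1(H_\alpha)=\pi_1(V_\alpha)*F(x_1,\ldots,x_{g-1})$, where $x_i$ corresponds to $D_i$.
The curve $\delta_i$ is conjugate to $x_i^{\pm1}v_i$ with $v_i\in\pi_1(V_\alpha)$, and it is trivial in $\pi_1(X)$.
So $\pi_1(V_\alpha)\to\pi_1(X)$ is onto, and it remains to show that $\pi_1(X)$ is infinite.
Let $\varepsilon_i$ be as in \eqref{eq:edge}.

Suppose that some $\alpha_i$ with $\varepsilon_i\neq0$ is dual to both $\beta_i$ and $\gamma_i$.
Cutting $H_\alpha$ along $D'$ and the $D_j$ with $j\neq i$ gives a solid torus $U$ with meridian $\alpha_i$ and longitude $\gamma_i$.
Pairing \eqref{eq:edge} with $\gamma_i$ gives $\langle a,\gamma_i\rangle=\pm1$, so $D$ is also a meridian disk of $U$.
Move the attaching circle $\gamma_i\times\{\frac12\}$ up to $\gamma_i\times\{1\}$,
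and then isotope it in $U\times\{1\}$ to a core that meets $D\times\{1\}$ once.
This isotopy avoids all other attaching circles.
Now Lemma~\ref{lem:cancel} applies to the list
\[
(\alpha_i,\beta_i),\ (a,\gamma_i),\ \text{followed by the pairs }(\alpha_j,\delta_j)\text{ with }j\neq i,
\]
contrary to (A).

Hence every $\alpha_i$ with $\varepsilon_i\neq0$ is parallel to $\beta_i$ or to $\gamma_i$.
Let $I$ be the set of $i<g$ with $\alpha_i$ parallel to $\beta_i$, and put
\[
z=[a]+\sum_{i\in I}\varepsilon_i[\alpha_i]=[a']-\sum_{i\notin I}\varepsilon_i[\alpha_i]\neq0 .
\]
By (2), the first expression is a combination of curves of $\beta_\alpha$ as well as of $\alpha_\beta$,
and the second is a combination of curves of $\gamma_\alpha$.
So the non-zero homomorphism $\langle z,\cdot\,\rangle\colon H_1(\Sigma)\to\Z$ vanishes on all three cut systems.
It therefore factors through $H_1(X)$, which must be infinite.
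\end{proof}

\section{Proof of Theorem~\ref{thm:1}}
\label{sec:thm1}

\subsection{Chains of curves}

This subsection concerns surfaces only.

\begin{definition}
A \emph{chain system} on a closed connected oriented surface of genus $g\geq1$
consists of three families, each of $g-1$ disjoint simple closed curves, in general position, such that
\begin{itemize}
\item every curve meets the union of each of the other two families in at most one point, and
\item every curve meets some other curve.
\end{itemize}
We write $G$ for the union of all the curves.
\end{definition}

\begin{lemma}
\label{lem:twelve}
Each component of $G$ consists of at most $12$ curves.
\end{lemma}

\begin{proof}
Form the graph whose vertices are the curves and whose edges are their intersection points.
Every vertex has degree $1$ or $2$, and any three consecutive vertices belong to three different families.
So a component with $k$ vertices is a path with $k\geq2$ or a cycle with $3\mid k$.

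The matrix of algebraic intersection numbers of the $3g-3$ curves has rank at most $2g$,
and it is block diagonal with one block for each component.
The matrix of a path with an even number of vertices is skew-symmetric and tridiagonal with entries $\pm1$ next to the diagonal,
so its determinant is $1$.
Hence the rank $r$ of a block of size $k$ is at least $2\lfloor k/2\rfloor$ for a path.
Deleting one vertex shows that it is at least $2\lfloor(k-1)/2\rfloor$ for a cycle.
In both cases
\[
r\geq k-2\qquad\text{and}\qquad r\geq\tfrac23k .
\]
Indeed, the second inequality follows from the first when $k\geq6$,
and it is immediate for paths with $2\leq k\leq5$ and cycles with $k=3$.
Apply the first inequality to one block, of size $k$, and the second to all the others. This gives
\[
2g\geq(k-2)+\tfrac23(3g-3-k)=2g-4+\tfrac13k ,
\]
so $k\leq12$.
\end{proof}

\begin{lemma}
\label{lem:cover}
If a homomorphism $\varphi\colon H_1(\Sigma)\to\Z$ vanishes on every curve of a chain system on $\Sigma$,
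then it vanishes on every loop in $G$.
\end{lemma}

\begin{proof}
Suppose that $\varphi(c)\neq0$ for a loop $c$ in a component $G_0$ of $G$.
Choose a prime $d>12$ not dividing $\varphi(c)$,
and let $\widetilde\Sigma\to\Sigma$ be the $d$-fold cyclic cover defined by $\varphi$ modulo $d$.
Since $\varphi(c)$ generates $\Z/d\Z$, both $\widetilde\Sigma$ and the preimage of $G_0$ are connected.

The genus $\tilde g$ of $\widetilde\Sigma$ satisfies $\tilde g-1=d(g-1)$.
Each curve has $d$ disjoint lifts, and each lift is mapped homeomorphically onto it.
So each lifted family has $\tilde g-1$ curves,
and a lift meets another lifted family in as many points as its image meets the original family.
Thus the lifts form a chain system on $\widetilde\Sigma$.
The preimage of $G_0$ consists of at least $d$ curves, contrary to Lemma~\ref{lem:twelve}.
\end{proof}

\subsection{A reducing curve}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
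Assume (A) and $L_X\leq3$.
By Proposition~\ref{prop:short}(2), none of $l_\alpha,l_\beta,l_\gamma$ is $0$.
Hence all of them are $1$, and the proposition applies to all three handlebodies.

For each handlebody, call the $g-1$ curves common to its two cut systems \emph{fixed}.
We check that the fixed curves form a chain system.
The first condition holds because any two of the three families are contained in a good pair.
By Proposition~\ref{prop:short}(1), every fixed curve has a dual in one of the good pairs.
This dual is again fixed, since by (2) a non-fixed curve is parallel to its partner in its good pair.
So the second condition holds.

By Proposition~\ref{prop:short}(3), we have $\pi_1(X)=H_1(X)\cong\Z$.
The surjection $\varphi\colon H_1(\Sigma)\to H_1(X)\cong\Z$ vanishes on the fixed curves, as they bound disks in $X$.
By Lemma~\ref{lem:cover}, it vanishes on every loop in their union $G$.
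Hence $\varphi$ is induced by a smooth map $f\colon\Sigma\to S^1$ that is constant on a neighborhood of $G$.
The preimage of a regular value of $f$ is disjoint from $G$ and Poincar\'e dual to $\varphi\neq0$,
so it has a non-separating component $w$.
Since $f$ is constant on $w$, we have $\varphi(w)=0$, that is, $w$ is trivial in $\pi_1(X)$.

The curve $w$ misses the fixed curves of $H_\alpha$, so it lies on $\partial V_\alpha$.
By Proposition~\ref{prop:short}(3), it is null-homotopic in the solid torus $V_\alpha$,
and therefore bounds a disk in $V_\alpha\subset H_\alpha$.
For the same reason it bounds disks in $H_\beta$ and $H_\gamma$.
Lemma~\ref{lem:reduce} now contradicts (A).
\end{proof}

\section{Proof of Theorem~\ref{thm:2}}
\label{sec:thm2}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Since $\pi_1(X)$ is non-trivial, $X$ is not geometrically simply connected, and (A) holds.
If $L_X\leq5$, then one of $l_\alpha,l_\beta,l_\gamma$ is at most $1$.
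Proposition~\ref{prop:short}(3) then gives $\pi_1(X)\cong\Z$, contrary to the hypothesis.
\end{proof}

\section{Proof of Theorem~\ref{thm:3}}
\label{sec:thm3}

\subsection{The torsion of $H_1(X)$}

We no longer assume (A).
Let $\Lambda$ be the kernel of $H_1(\Sigma)\to H_1(H_\alpha)$.
Every cut system of $H_\alpha$ is a basis of $\Lambda$,
and the intersection pairing identifies $H_1(H_\alpha)$ with $\Lambda^*=\Hom(\Lambda,\Z)$.

Let $P\subset\Lambda$ be the direct summand generated by those curves of $\alpha_\beta$ that are parallel to curves of $\beta_\alpha$.
Define $Q\subset\Lambda$ in the same way from $\alpha_\gamma$ and $\gamma_\alpha$.

\begin{claim}
\label{clm:torsion}
$\Tor H_1(X)\cong\Tor\bigl(\Lambda/(P+Q)\bigr)$.
\end{claim}

\begin{proof}
Consider the basis of $\Lambda^*$ dual to $\alpha_\beta$.
By goodness, a curve of $\beta_\alpha$ represents $0\in\Lambda^*$ if it is parallel to its partner in $\alpha_\beta$,
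and otherwise it represents, up to sign, the basis vector corresponding to its partner.
So the curves of $\beta_\alpha$ generate the kernel $P^\perp$ of the surjective restriction map $\Lambda^*\to P^*$.
Likewise, the curves of $\gamma_\alpha$ generate $Q^\perp$.
By Subsection~\ref{subsec:handles},
\[
H_1(X)\cong\Lambda^*/(P^\perp+Q^\perp)
\cong\coker\bigl(\Lambda^*\to\Lambda^*/P^\perp\oplus\Lambda^*/Q^\perp=P^*\oplus Q^*\bigr).
\]
The last map is the transpose of the sum map $P\oplus Q\to\Lambda$.
An integer matrix and its transpose have the same invariant factors, so their cokernels have isomorphic torsion subgroups.
\end{proof}

\subsection{A presentation matrix and the proof of Theorem~\ref{thm:3}}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
By symmetry we may assume that $l_\alpha\leq n=\lfloor L_X/3\rfloor$.
Present $\Lambda$ as follows.
Start with the $g$ curves of $\alpha_\beta$ as generators.
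For each edge of the path from $\alpha_\beta$ to $\alpha_\gamma$,
add the new curve as a generator, together with the relation \eqref{eq:edge} that expresses it in earlier generators.
There are $l_\alpha$ relations, and all their coefficients are $0$ or $\pm1$.

The subgroup $P+Q$ is generated by some of these generators.
Deleting the corresponding columns gives a presentation matrix of $\Lambda/(P+Q)$ with entries in $\{0,\pm1\}$ and of rank $r\leq l_\alpha\leq n$.
The order of the torsion subgroup is the greatest common divisor of the $r\times r$ minors (and is $1$ if $r=0$).
By Hadamard's inequality, each of these minors has absolute value at most $r^{r/2}\leq n^{n/2}$.
Claim~\ref{clm:torsion} now shows that $p=|\Tor H_1(X)|$ is at most $n^{n/2}$.

The last assertion is trivial for $p=1$.
For $p\geq2$ we have $2\log p\leq n\log n\leq n^2$, and hence $L_X\geq3n\geq3\sqrt{2\log p}$.
\end{proof}

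\begin{remark}
The spin $\mathcal S(L(p,q))$ of a lens space has first homology $\Z/p\Z$.
So Theorem~\ref{thm:3} gives $L_{\mathcal S(L(2,1))}\geq6$ and $L_{\mathcal S(L(3,1))}\geq9$.
The upper bound $L_{\mathcal S(L(p,q))}\leq3p$ is due to \cite{KT} for $p=2$ and is stated in general in \cite[Proposition~5.2]{ANO}.
With it, both inequalities become equalities, the first being \cite[Corollary~5.3]{ANO}.
\end{remark}

\end{document}
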